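\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Iso}{\operatorname{Iso}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The periodic recurrence relations that generate Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the monic polynomials defined by a $(p+2)$-term recurrence relation with real periodic coefficients. Delvaux, L\'opez and L\'opez Lagomasino proved that for one $2p$-parameter family of period $p$, the Chebyshev--Nikishin family, they are multiple orthogonal polynomials of a Nikishin system. We determine all recurrences with this property, for every period. When touching and unbounded supports are allowed, the property holds if and only if the Hessenberg matrix of the recurrence lies in a bounded component of its real isospectral set, for each multiple of the period. An equivalent condition compares finitely many signs. The matrices that generate ordinary Nikishin systems form an open set, which is a union of isospectral tori. We also find all real matrices that are isospectral to a Chebyshev--Nikishin matrix. In period $p$ they include families with $p(p-1)/2$ parameters. For every $p\ge2$ this disproves the conjecture of the same authors that there are only $p!$ of them.
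\smallskip

\textbf{AMS classification:} Primary 42C05; Secondary 41A21, 14H70.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Nikishin systems}

Fix $p\ge1$ and take compact real intervals $\Delta_1,\dots,\Delta_p$, any two consecutive ones disjoint. Let $\sigma_k$ be a finite measure of constant sign with infinite support in $\Delta_k$. Write $\hat\sigma(x)=\int(x-t)^{-1}d\sigma(t)$ and put
\[
s_{k,k}=\sigma_k,\qquad ds_{k,i}=\hat s_{k+1,i}\,d\sigma_k\quad(k<i\le p).
\]
Then $(s_{1,1},\dots,s_{1,p})$ is the \emph{Nikishin system} with generating measures $\sigma_k$ \cite{Nik}. We call such systems \emph{ordinary}.

Already constant recurrence coefficients lead to supports that are half-lines \cite{BGL}, so we also need a wider notion. Let $\Delta_1,\dots,\Delta_p$ be closed intervals, with $\Delta_1$ compact and with consecutive ones sharing at most one point. Linearly independent real measures $\mu_1,\dots,\mu_p$ on $\Delta_1$ form a \emph{Nikishin system in the wide sense} if there is an upper triangular matrix $\M(x)=(\M_{j,i}(x))_{j,i=0}^p$ with unit diagonal, holomorphic in $\C\setminus\R$ and with $\M(\bar x)=\overline{\M(x)}$, such that:
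\begin{itemize}
\item[(N1)] its top row is $(1,\hat\mu_1,\dots,\hat\mu_p)$;
\item[(N2)] for $1\le k\le p$, the $k\times k$ minors of its top $k$ rows extend holomorphically to $\C\setminus\Delta_k$;
\item[(N3)] each $m_k:=\M_{k-1,k}$ is non-rational and takes no real value in $\C\setminus\R$.
\end{itemize}
On compact intervals with consecutive ones disjoint, the ordinary systems are those with $\M(\infty)=\mathrm{Id}$, and then $m_k=\hat\sigma_k$; see Lemma~\ref{lem:wide}.

\subsection{Periodic recurrence relations}

Throughout, $N$ is a positive multiple of $p$. Every periodic sequence has such a period. Let $\mathcal T_N\subset\R^{N(p+1)}$ be the set of real Hessenberg matrices $T$ acting on two-sided sequences by
\[
(Ty)_n=y_{n+1}+\sum_{i=0}^pb_{n,n-i}\,y_{n-i},\qquad b_{n+N,m+N}=b_{n,m},\quad b_{n,n-p}\ne0 .
\]
The polynomials of $T$ are given by $P_{-p}=\dots=P_{-1}=0$, $P_0=1$ and $(TP)_n=xP_n$ for $n\ge0$. We say that $T$ \emph{generates} $(\mu_1,\dots,\mu_p)$ if, for some permutation $\Pi=(\pi_1,\dots,\pi_p)$ and all $n=mp+r\ge0$ with $0\le r<p$,
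\begin{equation}\label{eq:orth}
\int P_n(x)\,x^l\,d\mu_k(x)=0\quad\text{for }0\le l<n_k,\qquad
n_k=\begin{cases}m+1,&k\in\{\pi_1,\dots,\pi_r\},\\ m,&\text{otherwise.}\end{cases}
\end{equation}

For an ordinary Nikishin system with $\sigma_k'\neq0$ a.e.\ on $\Delta_k$, the polynomials defined by \eqref{eq:orth} have recurrence coefficients with limits of period $p$ \cite{ALR,AKLR}. These limits form the \emph{Chebyshev--Nikishin matrix} $T^\Pi\in\mathcal T_p$ of the intervals. The main result of Delvaux, L\'opez and L\'opez Lagomasino \cite[Theorems 1.2, 1.3 and 9.1]{DLL} is that $T^\Pi$ generates a Nikishin system whose generating measures are absolutely continuous. The case $p=2$ is due to L\'opez Lagomasino and Rocha \cite{LR}. Related sufficient conditions are known for matrices with two nonzero diagonals, where the supports are star-like \cite{AKS,DL}, and for constant coefficients \cite{BGL}. See also \cite{Man} for totally positive Toeplitz matrices.

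\subsection{The matrices that generate Nikishin systems}

Let $T(\lambda)$ be the restriction of $T$ to the sequences with $y_{n+N}=\lambda y_n$, and set
\[
f(\lambda,x)=\det(x-T(\lambda)).
\]
Up to sign, this is the function $f(z,x)$ of \cite{DLL} with $z=1/\lambda$. The \emph{isospectral set} $\Iso_N(T)$ consists of the matrices in $\mathcal T_N$ with the same $f$. Order the $p+1$ roots of $f$ by $|\lambda_0(x)|\ge\dots\ge|\lambda_p(x)|$ and put
\[
\Gamma_k=\{x\in\C:|\lambda_{k-1}(x)|=|\lambda_k(x)|\},\qquad k=1,\dots,p.
\]
The roots are the eigenvalues of the \emph{monodromy}, that is, of the shift by $N$ on the solutions of $Ty=xy$. So the $\Gamma_k$ do not depend on the choice of period.

Suppose that all $\Gamma_k$ are real, and let $I_k$ be the convex hull of $\Gamma_k$. The \emph{gaps} of $\Gamma_k$ are the components of $I_k\setminus\Gamma_k$. Its \emph{bands} are the maximal open intervals in $\Gamma_k$ on which $\lambda_k(t+i0)\notin\R$; there are finitely many. We say that the spectrum is \emph{separated} if all $\Gamma_k$ are real and consecutive $I_k$ share at most one point.

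Assume separation. For $t$ in the interior of $I_k$, the spectral subspace $G_k(t)$ of the monodromy for $\lambda_{k-1},\lambda_k$ is a real plane depending analytically on $t$. Orient these planes continuously. On a band, an eigenvector $y$ for $\lambda_k(t+i0)$ gives a basis $(\Re y,\Im y)$ of $G_k(t)$, whose orientation we call the \emph{sign} of the band. We call $T$ \emph{definite} if its spectrum is separated and, for each $k$, all bands of $\Gamma_k$ have the same sign.

\begin{theorem}\label{thm:main}
For $T\in\mathcal T_N$ the following are equivalent.
\begin{itemize}
\item[(a)] $T$ generates a Nikishin system in the wide sense.
\item[(b)] For every multiple $N'$ of $N$, the connected component of $T$ in $\Iso_{N'}(T)$ is bounded.
\item[(c)] All $\Gamma_k$ are real, and the connected component of $T$ in $\Iso_N(T)$ is bounded.
\item[(d)] $T$ is definite.
\end{itemize}
Moreover, $T$ generates an ordinary Nikishin system if and only if these conditions hold, all $\Gamma_k$ are bounded, and $\Gamma_k\cap\Gamma_{k+1}=\emptyset$ for $k<p$. The system can then be chosen so that its $k$th generating measure consists of a density on $\Gamma_k$, analytic and nonzero in the interior, and finitely many point masses in the closures of the gaps.
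\end{theorem}

One period is not enough in (b): for $p=N=1$ and $b_{n,n-1}=-1$, the isospectral set is a point but $\Gamma_1\not\subset\R$. Theorem~\ref{thm:intervals} below shows that boundedness cannot be omitted from (c).

The next result lists all matrices that generate ordinary systems. Let $E_1,\dots,E_p$ be nonempty finite unions of nondegenerate compact intervals, with $g$ gaps in total, and suppose that consecutive convex hulls are disjoint. Take copies $0,\dots,p$ of $\overline\C$ and glue copy $k-1$ to copy $k$ crosswise along $E_k$. Let $\infty_j$ be the point at infinity of copy $j$.

\begin{theorem}\label{thm:tori}
The set $\mathcal I=\{T\in\mathcal T_N:\Gamma_k=E_k\text{ for all }k\}$ is nonempty if and only if the divisor $\frac Np(\infty_1+\dots+\infty_p)-N\infty_0$ is principal. In that case $\mathcal I$ is a single isospectral set. The matrices in $\mathcal I$ that generate Nikishin systems fill exactly $p!$ connected components, each homeomorphic to a torus of dimension $g$. All other components are unbounded.
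\end{theorem}

\begin{corollary}\label{cor:open}
The matrices that generate ordinary Nikishin systems form an open subset of $\mathcal T_N$.
\end{corollary}

Thus the $2p$-parameter family of \cite{DLL} lies in a family with $N(p+1)$ parameters, for every $N$.

\subsection{The case of intervals}

In \cite[Question 9.2]{DLL} it is asked whether the $p!$ matrices $T^\Pi$ are the only ones of period $p$ with $\Gamma_k=\Delta_k$, and it is conjectured that they are.

\begin{theorem}\label{thm:intervals}
Suppose that each $E_k$ is an interval $\Delta_k$, and let $d=N(p+1)/2-p$. The bounded components of $\mathcal I$ are the $p!$ points $T^\Pi$. The whole of $\mathcal I$ is a disjoint union of families $\mathcal I_{\Pi,\Sigma}$, indexed by the permutations $\Pi$ and the subsets $\Sigma\subset\{1,\dots,d\}$. The family $\mathcal I_{\Pi,\Sigma}$ consists of Darboux transforms of $T^\Pi$, and is parametrized continuously and bijectively by a dense open subset of a torus of dimension $|\Sigma|$.
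\end{theorem}

For $N=p$ we have $d=p(p-1)/2$. The conjecture therefore fails for every $p\ge2$ and every choice of intervals. Among matrices that generate Nikishin systems it holds, in every period. Theorems~\ref{thm:main} and \ref{thm:intervals} together contain the main result of \cite{DLL}.

As an illustration with $p=N=2$, the two vectors
\[
(b_{0,0},b_{1,1};\,b_{1,0},b_{2,1};\,b_{2,0},b_{3,1})=(1,-1;16,16;33,1)\quad\text{and}\quad(7,-7;-8,-8;33,1)
\]
both give $f=-\lambda+x^2-33-(34x+288)\lambda^{-1}+33\lambda^{-2}$. The first is a Chebyshev--Nikishin matrix. Its intervals $\Delta_1\approx[-6.86,9.04]$ and $\Delta_2\approx[-12.06,-7.11]$ end at the critical values of $w+(16w+17)/(w^2-1)$.

By \cite[Theorem 1.1]{DLL}, Chebyshev--Nikishin matrices satisfy
\begin{equation}\label{eq:rel}
b_{n+1,n}=b_{n,n-1},\qquad b_{n+1,n-l}-b_{n,n-l-1}=b_{n,n-l}(b_{n-l,n-l}-b_{n,n})\quad(1\le l<p).
\end{equation}
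Question 7.1 of that paper asks what must be added to obtain a characterization. We give an answer in terms of the $\Gamma_k$.

\begin{corollary}\label{cor:rel}
Let $T\in\mathcal T_p$ satisfy \eqref{eq:rel}. Then $T=T^{\mathrm{id}}$ for some intervals if and only if the $\Gamma_k$ are real, consecutive ones are disjoint, and $|b_{p,0}|>|b_{p+1,1}|>\dots>|b_{2p-1,p-1}|$.
\end{corollary}

\subsection{About the proof of Theorem~\ref{thm:main}}

We use the correspondence between periodic difference operators and divisors on algebraic curves, as developed by van Moerbeke and Mumford \cite{vMM}. Conditions (a)--(d) all turn out to be equivalent to a condition on the curve and the divisor, which we call admissibility. Its main part is that the curve has the maximal number of real ovals and that the divisor has one point on each oval but one. This condition comes from the work of Dubrovin and Natanzon on regular real solutions of the KP equation \cite{DN}, and it also governs the dimer model \cite{KO}. Real isospectral sets for $p=1$ are studied in \cite{Kod}. The sign of a band is a form of the Krein signature, and Darboux transformations are a classical tool. The description of the levels of a Nikishin system by minors follows \cite{AKS,DL}.

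The positivity in (N3) will come from a count of harmonic measure, Lemma~\ref{lem:count}. It replaces the explicit genus zero formulas of \cite{DLL}.

\subsection{Outline of the paper}

Section~\ref{sec:curve} describes the curve and the admissible matrices. Section~\ref{sec:darboux} derives admissibility from boundedness, and Section~\ref{sec:nik} constructs the Nikishin system of an admissible matrix. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the remaining results in Sections~\ref{sec:tori} and \ref{sec:intervals}.

\section{The spectral curve}\label{sec:curve}

\subsection{The Floquet solution}

Put $b_{n,n+1}=1$. Up to sign, a term of $\det(x-T(\lambda))$ is a product of $r$ factors $x$, of $N-r$ entries $b_{n,m}$ with $-p\le m-n\le1$, and of $\lambda^{\sum(m-n)/N}$. Hence
\[
f=-\lambda+\sum_{j=0}^pf_j(x)\lambda^{-j},\qquad \deg f_j\le N(p-j)/p,
\]
where $f_0$ is monic of degree $N$ and $f_p$ is a nonzero constant. As $x\to\infty$ we have $\lambda_0\sim x^N$, while $|\lambda_jx^{N/p}|$ has a finite nonzero limit for $j\ge1$. The roots of a monic factor of $-\lambda^pf$ in $\C[x][\lambda]$ have a constant nonzero product, so they include $\lambda_0$. Thus $f$ is irreducible.

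Let $\RS$ be its compact Riemann surface and $g$ the genus. The function $x$ has polar divisor $\infty_0+H$, with $H$ effective of degree $p$, and $\lambda$ has divisor $\frac NpH-N\infty_0$. Complex conjugation acts on $\RS$. Its fixed points are called \emph{real}, and they form at most $g+1$ circles, the \emph{ovals}. Divisors and functions are called real if they are symmetric under conjugation. As usual, $L(D)$ is the space of meromorphic $\phi$ with $(\phi)+D\ge0$.

For local holomorphic branches of the roots, in any order, and integers $e_j$,
\begin{equation}\label{eq:norel}
\textstyle\prod_j\lambda_j^{e_j}\text{ is constant and }\sum_je_j=0\quad\Longrightarrow\quad\text{all }e_j=0 .
\end{equation}
Indeed, continue the $j$th branch to $\infty_0$. Comparing orders of growth gives $(N+N/p)e_j=0$.

The function $v_k=\log|\lambda_{k-1}/\lambda_k|:\overline\C\to[0,\infty]$ is continuous. On $\C\setminus\Gamma_k$ it is superharmonic, being the minimum of $\log|\lambda_i/\lambda_j|$ over $i<k\le j$. By the minimum principle it has no isolated zero on $\overline\C$. In particular $\Gamma_k$ has no isolated points. It is nonempty because $f$ is irreducible.

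Choose real meromorphic functions $\psi_n$ on $\RS$, not all zero, with
\begin{equation}\label{eq:floquet}
T\psi=x\psi,\qquad\psi_{n+N}=\lambda\psi_n .
\end{equation}
The pole order of $\psi_n$ at $\infty_0$, minus $n$, is periodic in $n$. If its maximum is attained at $n+1$, the recurrence shows that it is attained at $n$. So it is constant, and we can normalize by $\psi_0=1$. Then $\psi_n\sim x^n$ at $\infty_0$. For $\zeta\in\RS$ with $x(\zeta)$ finite, let $\psi(\zeta)$ be the first nonzero Laurent coefficient of the sequence $\psi$ at $\zeta$. It is a nonzero solution of \eqref{eq:floquet} at $\zeta$, defined up to a factor, and can be chosen continuously along paths.

For $a\in\mathbb Z$ let $W_a=\operatorname{span}_\C\{\psi_n:n\ge a\}$. Let $B_a$ be the least divisor on $\RS\setminus\{\infty_0\}$ with $(\psi_n)+B_a\ge0$ there for all $n\ge a$, and put $\widetilde W_a=\bigcup_bL(B_a+b\infty_0)$. Since $W_a$ realizes every pole order $\ge a$ at $\infty_0$, the number $\delta_a=\dim\widetilde W_a/W_a$ is finite. The Riemann--Roch theorem and the identity $W_{a-p}=W_a+xW_a$ give
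\begin{equation}\label{eq:B}
\deg B_a=g-a+\delta_a,\qquad B_a\ge B_{a+1},\qquad B_{a-p}=B_a+H .
\end{equation}

\subsection{The curve when the $\Gamma_k$ are real}

Assume that all $\Gamma_k$ are real. Then the $\lambda_j$ are holomorphic in $\C\setminus\R$. Write $x^{(j)}$ for the point $(x,\lambda_j(x))$ of $\RS$, and consider the half-sheets
\[
S_j=\{x^{(j)}:(-1)^j\Im x>0\}
\]
and their conjugates $S_j^*$. Let $\infty_j$ be the point at infinity of $S_j$.

On a real interval free of zeros of the discriminant, $|\lambda_j|^2$ is a product of two branches. So by \eqref{eq:norel}, for all but finitely many real $t$, two roots have equal modulus only if they are conjugate. It follows that $\Gamma_k$ is the closure of finitely many bands, which are disjoint from the bands of $\Gamma_{k\pm1}$. The half-sheets $S_{k-1}$ and $S_k$ are glued along the bands of $\Gamma_k$, while $S_j$ is glued to $S_j^*$ along the rest of its boundary. Hence the ovals cut $\RS$ into two conjugate domains $\RS^+\supset\bigcup S_j$ and $\RS^-$.

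Each half-sheet occurs at most once as one goes around a point over $\R\cup\{\infty\}$. The gluing pattern then leaves two possibilities. A non-real point is unramified for $x$, and lies between $S_{k-1}$ and $S_k$ or between their conjugates. Around a real point of ramification index $e$ one meets $S_i,\dots,S_{i+e-1},S_{i+e-1}^*,\dots,S_i^*$ in this order, for some $i$.

The function $v_k$ is positive and harmonic in the upper half-plane and vanishes on $\Gamma_k$. Hopf's lemma and the Cauchy--Riemann equations give
\begin{equation}\label{eq:hopf}
\frac d{dt}\arg\lambda_k(t+i0)>0\qquad\text{in the interior of }\Gamma_k .
\end{equation}

\begin{lemma}\label{lem:ovals}
Let all $\Gamma_k$ be real. The spectrum is separated if and only if $\RS$ has $g+1$ ovals $O_0,\dots,O_g$ and all poles of $x$ lie on one of them, $O_0$. In that case $H=\infty_1+\dots+\infty_p$, and $O_1,\dots,O_g$ lie over the closed gaps, one over each.
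\end{lemma}

\begin{proof}
Assume separation. No $I_k$ equals $\R$, since $I_1$ is bounded and $I_k$ avoids the interior of $I_{k-1}$. Gluing the closed half-planes successively along the whole intervals $I_k$ gives a closed disc with all the $\infty_j$ on its boundary. The domain $\RS^+$ is this disc slit along the gaps. All the assertions follow.

Conversely, if there are $g+1$ ovals then $\RS^+$ is planar. Suppose that $I_k$ and $I_{k+1}$ overlap. Then there are $t_1<t_2<t_3$ with $t_1,t_3$ in bands of $\Gamma_k$ and $t_2$ in a band of $\Gamma_{k+1}$, or the other way round. The two cases are symmetric, so take the first. The semicircles from $t_1$ to $t_3$ in $S_{k-1}$ and $S_k$ form a Jordan curve in $\RS^+$. The vertical rays from $t_2$ in $S_k$ and $S_{k+1}$ join $\infty_k$ to $\infty_{k+1}$ and cross this curve once. By planarity these two points cannot lie on the same oval.
\end{proof}

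A \emph{node} is a pair $\{\zeta,\bar\zeta\}$ of non-real points at which $x$ and $\lambda$ are finite and real. It lies over an interior point of some $\Gamma_k$, where two bands meet. Call a node \emph{active} if $\psi(\zeta)$ and $\psi(\bar\zeta)$ are proportional.

\begin{lemma}\label{lem:nodes}
Let all $\Gamma_k$ and all poles of $x$ be real. Then every $\delta_a$ equals the number $\delta$ of active nodes.
\end{lemma}

\begin{proof}
The functions $\lambda x^j$, $0\le j\le N/p$, are holomorphic on $\RS\setminus\{\infty_0\}$, and $W_a$ is a module over the algebra $\mathcal A$ that they generate. We claim that they immerse $\RS\setminus\{\infty_0\}$ and identify only the two points of each node. It is enough to examine the pair $(x,\lambda)$ at finite points and the pair $(1/x,\lambda x^{N/p})$ at the points of $H$.

Suppose that the points of $S_i$ and $S_j$ over $x_0\in\R\cup\{\infty\}$ have second coordinates of equal modulus, with $i<j$. Then $v_k(x_0)=0$ for $i<k\le j$. So $x_0$ is in the closure of a band of each of these $\Gamma_k$, and the two points coincide. Hence only conjugate points can be identified.

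It remains to check immersion at a real point of index $e\ge2$. Take a real local coordinate $s$ in which $x-x_0$, or $1/x$, equals $\pm s^e$. The logarithm of the modulus of the second coordinate is $\Re\sum c_rs^r$ with real $c_r$. Let $r$ be the least index not divisible by $e$ with $c_r\ne0$. A positive harmonic function in a half-plane decays at most linearly along a normal to the boundary. Applied to $v_k$, this gives $r<e$. The points $s=\varepsilon\exp(i\theta_j)$ with $\theta_j=(2j+1)\pi/(2e)$, $0\le j<e$, lie on consecutive sheets over the same pair of conjugate values of $x$. Therefore $\cos r\theta_j$ is monotone in $j$. This sequence is nonzero and has sum zero. For $1<r<e$ it is also orthogonal to the strictly monotone sequence $\cos\theta_j$, contrary to Chebyshev's sum inequality. So $r=1$, which proves the claim.

By \eqref{eq:hopf} the two branches at a node have different tangents. Thus $\mathcal A$ is the coordinate ring of a curve with ordinary double points. It consists of all functions with poles only at $\infty_0$ that take equal values at the two points of each node. Now $W_a$ generates $\widetilde W_a$ over the ring of all functions with poles only at $\infty_0$. Hence $W_a$ contains every element of $\widetilde W_a$ that vanishes, as a section of $B_a$, at both points of every node. Modulo these elements, $\widetilde W_a$ is a direct sum of one copy of $\C^2$ for each node, and $W_a$ is the direct sum of the subspaces spanned by the vectors $(\psi_n(\zeta),\psi_n(\bar\zeta))$, $n\ge a$. Such a subspace is a line if the node is active, and is $\C^2$ otherwise.
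\end{proof}

The next lemma identifies the $\Gamma_k$ without assuming that they are real. For the matrices $T^\Pi$ its conclusion is part of \cite[Proposition 1.4]{DLL}, where it is also credited to Aptekarev.

\begin{lemma}\label{lem:order}
Let $\tilde\lambda_0,\dots,\tilde\lambda_p$ be the roots of $f$, labelled so that they are holomorphic in $\C\setminus\R$, symmetric under conjugation, and $\tilde\lambda_0\sim x^N$. Let $E_1,\dots,E_p$ be finite unions of nondegenerate intervals, with each $E_k\cap E_{k+1}$ finite. Suppose that, for all but finitely many $t$, crossing $\R$ at $t$ interchanges $\tilde\lambda_{k-1}$ and $\tilde\lambda_k$ whenever $t\in E_k$, and fixes the other roots. Then $\tilde\lambda_j=\lambda_j$ and $\Gamma_k=\overline{E_k}$.
\end{lemma}

\begin{proof}
Let $u$ be the maximum of $0$ and the functions $\log|\tilde\lambda_j/\tilde\lambda_i|$, $i<j$. Across a non-exceptional $t$, each of these functions either continues harmonically to one of them or vanishes on $\R$ near $t$. In the second case its positive part is subharmonic near $t$. So $u$ is subharmonic outside a finite set. It is bounded, hence constant. By \eqref{eq:norel} and the maximum principle, each $\log|\tilde\lambda_j/\tilde\lambda_i|$ is strictly less than this constant in $\C\setminus\R$. The constant is therefore $0$, and $|\tilde\lambda_0|>\dots>|\tilde\lambda_p|$ there. So the $\Gamma_k$ are real, and the gluing pattern gives $\Gamma_k=\overline{E_k}$.
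\end{proof}

\subsection{Admissible matrices}

Let the spectrum be separated. Call a real divisor \emph{odd} (\emph{even}) if it has odd (even) degree on each of $O_1,\dots,O_g$. The divisors of real functions and real differentials are even, and an effective odd divisor has degree at least $g$. So $L(D)=0$ if $D$ is odd of degree $g-1$, and by Riemann--Roch
\begin{equation}\label{eq:RR}
\dim L(D)=\deg D-g+1\qquad\text{for }D\text{ odd},\ \deg D\ge g-1 .
\end{equation}
We call $T$ \emph{admissible} if its spectrum is separated, $\delta=0$ and $B_0$ is odd.

\begin{proposition}\label{prop:tori}
If the spectrum is separated, the admissible matrices in $\Iso_N(T)$ form a disjoint union of tori of dimension $g$, one for each ordering $(q_0,\dots,q_{p-1})$ of the points of $H$.
\end{proposition}

\begin{proof}
For an admissible matrix, \eqref{eq:B} shows that $q_n=B_n-B_{n+1}$ is a single point, that $q_{n+p}=q_n$, and that $q_0+\dots+q_{p-1}=H$. The divisor $B_0$ is effective, odd and of degree $g$. So it is a point of the torus $O_1\times\dots\times O_g$. These data determine $\psi_n$, which spans $L(B_n+n\infty_0)$, and hence they determine the matrix.

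Conversely, take any such data and define $B_n$ by $B_n-B_{n+1}=q_n$. By \eqref{eq:RR} there is a unique $\psi_n\in L(B_n+n\infty_0)$ with $\psi_n\sim x^n$ at $\infty_0$. It is real and does not belong to $L(B_{n+1}+n\infty_0)$. The functions $\psi_a,\dots,\psi_b$ form a basis of $L(B_a+b\infty_0)$. Hence $x\psi_n-\psi_{n+1}$ is a real combination of $\psi_{n-p},\dots,\psi_n$ in which $\psi_{n-p}$ occurs. By uniqueness $\psi_{n+N}=\lambda\psi_n$. We obtain a matrix in $\mathcal T_N$ whose irreducible equation holds on $\RS$. So it lies in $\Iso_N(T)$, and it is admissible with the given data. It depends continuously on $B_0$ because the dimensions \eqref{eq:RR} are constant.
\end{proof}

For admissible $T$, the recurrence gives $x\psi_{n+p}\sim b_{n+p,n}\psi_n$ at $q_n$. Therefore
\begin{equation}\label{eq:beta}
(\lambda x^{N/p})(q_r)=\prod_{m=0}^{N/p-1}b_{mp+r+p,\,mp+r}.
\end{equation}
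If the $\Gamma_k$ are bounded, $|\lambda x^{N/p}|$ decreases strictly along $\infty_1,\dots,\infty_p$, so these products determine the ordering. The same products appear in \cite{DL}.

\section{Darboux transformations}\label{sec:darboux}

A \emph{kernel} for $T\in\mathcal T_N$ is a space $\K$ of real sequences, of finite dimension $s$, that is invariant under $T$ and under the shift by $N$. It is \emph{nondegenerate} if no nonzero element vanishes at $s$ consecutive indices. By shift invariance, this means that $N$ determinants are nonzero. We shall use the following criterion:
\begin{equation}\label{eq:nondeg}
\text{$\K$ is nondegenerate if its elements obey a recurrence }y_{n+r}+\sum_{0\le i<r}\kappa_{n,i}y_{n+i}=0\text{ with }r\le s.
\end{equation}
Indeed, a nonzero element with $s$ consecutive zeros would then have a last nonzero entry, and its shifts would be linearly independent.

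A nondegenerate $\K$ is the null space of a unique operator
\[
(Ky)_n=y_{n+s}+\sum_{0\le i<s}\kappa_{n,i}y_{n+i}.
\]
This operator is real and $N$-periodic, and $\kappa_{n,0}\ne0$. Row $n$ of $KT$ annihilates $\K$ and is supported in $[n-p,n+s+1]$. So it is a combination of rows $n-p,\dots,n+1$ of $K$. Thus $KT=T_\K K$ with $T_\K\in\mathcal T_N$, and we call $T_\K$ a \emph{Darboux transform} of $T$. For all but finitely many $\lambda$, the operator $K$ is invertible on the sequences with $y_{n+N}=\lambda y_n$. Hence $T_\K\in\Iso_N(T)$.

Let $\mathcal C$ be the component of $T$ in $\Iso_N(T)$. Call $\K$ \emph{good} if it is nondegenerate and $T_\K\in\mathcal C$.

\begin{lemma}\label{lem:path}
Let $\mathcal C$ be bounded, and let $\K_t$, $0\le t\le1$, be kernels with bases that depend continuously on $t$. If $\K_0$ is good, then every $\K_t$ is good.
\end{lemma}

\begin{proof}
The transform $T_{\K_t}$ is continuous as long as $\K_t$ is nondegenerate. Suppose that $t_*$ is the first degenerate value. Along a sequence $t\uparrow t_*$ we have $T_{\K_t}\to T_*$ and $K_t/\|K_t\|\to K_*\ne0$, with $K_*T=T_*K_*$ and $K_*\K_{t_*}=0$. The superdiagonals of $T$ and $T_*$ consist of ones, so the highest nonzero diagonal of $K_*$ is constant. By \eqref{eq:nondeg}, $\K_{t_*}$ is nondegenerate, a contradiction.
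\end{proof}

Call $\zeta\in\RS$ \emph{generic} if $x(\zeta)$ is finite and is not a zero of the discriminant of $f$. Suppose that $\zeta_1,\bar\zeta_1,\dots,\zeta_r,\bar\zeta_r$ are distinct generic points. Then the real and imaginary parts of the $\psi(\zeta_j)$ span a kernel $\K(\zeta_1,\dots,\zeta_r)$ of dimension $s=2r$.

\begin{lemma}\label{lem:good}
If $\mathcal C$ is bounded, all the kernels $\K(\zeta_1,\dots,\zeta_r)$ are good.
\end{lemma}

\begin{proof}
The non-real generic points modulo conjugation form a connected surface. So for fixed $r$ any two of these kernels are joined by a path, and it suffices to find one good kernel. Fix distinct $c_j$ in the upper half-plane, and take $\zeta_j$ near $\infty_0$ with $x(\zeta_j)=c_j/t$, where $t\downarrow0$. At $\zeta_j$ we have $\psi_{n+i}/\psi_n=(c_j/t)^i(1+O(t))$. By Vandermonde's determinant the kernel is nondegenerate for small $t$, and
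\[
\kappa_{n,i}=t^{i-s}(\gamma_i+O(t)),\qquad\text{where }\sum_i\gamma_iz^i=\prod_j(z-c_j)(z-\bar c_j).
\]
Thus $t^sK/\gamma_0\to\mathrm{Id}$ and $T_\K\to T$. So these kernels are good.
\end{proof}

\begin{proposition}\label{prop:bounded}
In Theorem~\ref{thm:main}, (b) implies (c), and (c) implies that $T$ is admissible.
\end{proposition}

\begin{proof}
Assume (b), and suppose that $x_0\in\Gamma_k\setminus\R$. As $\Gamma_k$ has no isolated points, we may assume that the points over $x_0$ are generic. Two of the local branches have a quotient that is unimodular at $x_0$, and it is nonconstant by \eqref{eq:norel}. After moving $x_0$ slightly, the quotient is a root of unity there, say of order $m$. Let $\zeta,\eta$ be the two corresponding points. For each $c\in\C$, the real and imaginary parts of $\psi(\zeta)+c\psi(\eta)$ span a kernel for the period $mN$. It has dimension $2$ because $x_0\notin\R$. For $c=0$ it is good, by Lemma~\ref{lem:good} and the inclusion $\Iso_N(T)\subset\Iso_{mN}(T)$. By Lemma~\ref{lem:path} it is good for all $c$. But $\psi_0(\eta)\ne0$, as $\K(\eta)$ is nondegenerate. So for some $c$ the whole kernel vanishes at the index $0$, and is degenerate. This contradiction proves (c).

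Now assume (c). By Lemma~\ref{lem:good} with $r=1$, the function $\psi_{n+1}/\psi_n$ takes no value in $\R\cup\{\infty\}$ at a generic non-real point. By the open mapping theorem the same holds at all non-real points. Hence no node is active. The zeros of $\lambda=\psi_N/\psi_0$, which are the points of $H$, are real for the same reason. Lemma~\ref{lem:nodes} gives $\delta_a=0$ for all $a$.

Let $O_0$ be the oval through $\infty_0$. Suppose that some $B_a$ has odd degree on fewer than $g$ of the other ovals. Take one point on each of those ovals and add a multiple of $\infty_0$, to get an effective divisor $C$ of degree $g-1$. Then
\[
B_a+(a-1)\infty_0-C
\]
has degree zero, and has even degree on every oval. Such a divisor can be deformed to zero through real divisors: first merge its points on each oval, and then move conjugate pairs. So its class lies in the identity component of the real Jacobian (compare \cite{GH}). That component is a torus, so the class is that of $Z+\bar Z$ for some divisor $Z$ of degree zero.

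For $r\ge2g+1$ the linear system $|Z+r\infty_0|$ is very ample. A general member $\zeta_1+\dots+\zeta_r$ has $\zeta_1,\bar\zeta_1,\dots,\zeta_r,\bar\zeta_r$ distinct and generic, since the exceptions have positive real codimension. Now
\[
B_a+(a+2r-1)\infty_0\sim C+\sum_j(\zeta_j+\bar\zeta_j).
\]
Since $\delta_a=0$, the space $L$ of the left side is spanned by $\psi_a,\dots,\psi_{a+2r-1}$. So the entries with indices $a,\dots,a+2r-1$ satisfy a nontrivial linear relation on $\K(\zeta_1,\dots,\zeta_r)$. This contradicts Lemma~\ref{lem:good}.

Therefore there are $g$ ovals besides $O_0$, and every $B_a$ has odd degree on each of them. The points $B_a-B_{a+1}$, which make up $H$, must then lie on $O_0$. By Lemma~\ref{lem:ovals} the spectrum is separated, and $T$ is admissible.
\end{proof}

\section{The Nikishin system of an admissible matrix}\label{sec:nik}

\begin{proposition}\label{prop:nik}
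An admissible matrix generates a Nikishin system in the wide sense on $I_1,\dots,I_p$. Each $m_k$ is algebraic, meromorphic in $\C\setminus\Gamma_k$ and bounded near the finite endpoints of $I_k$. It has finite non-real boundary values in the interior of $\Gamma_k$. If all $\Gamma_k$ are bounded, then $\M(\infty)=\mathrm{Id}$.
\end{proposition}

The proof occupies this section.

\subsection{The orthogonality measures}

By \eqref{eq:RR} there is a real differential $\Omega$ with divisor $B_0+D_0-2\infty_0$, where $D_0$ has one point on each of $O_1,\dots,O_g$. Normalize it by $\Omega\sim dx$ at $\infty_0$. Put
\[
D_k=D_0+\infty_1+\dots+\infty_k,\qquad e_k=\#\{j\le k:\infty_j=\infty_k\}.
\]
Recall that coinciding points $\infty_j$ have consecutive indices. Let $\phi_0=1$. For $k\ge1$ use \eqref{eq:RR} to choose a real function
\[
\phi_k\in L(D_0+e_k\infty_k-\infty_0)
\]
with a pole of exact order $e_k$ at $\infty_k$. Then $\phi_0,\dots,\phi_k$ is a basis of $L(D_k)$.

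For $k\ge1$ the algebraic function $\phi_k(x^{(0)})$ is holomorphic off $I_1$ and vanishes at infinity. It is unbounded only at simple poles in the gaps of $\Gamma_1$ and at inverse square root singularities at their ends. So it equals $\hat\mu_k(x)$ for a finite real measure $\mu_k$ on $I_1$. These measures are linearly independent. We prove \eqref{eq:orth} for the permutation with $\infty_{\pi_r}=q_{r-1}$, where the indices of coinciding points are taken in increasing order.

The differential $\psi_n\Omega$ has poles only over $x=\infty$. Hence the sum of $\psi_n\Omega/dx$ over the $p+1$ sheets is a polynomial. For $n\ge-p$, the function $\psi_n\Omega/dx$ vanishes at the points of $H$ and is $\sim x^n$ at $\infty_0$. These polynomials therefore satisfy the recurrence and the initial conditions of the $P_n$. So they are the $P_n$, and
\[
P_n-\psi_n\Omega/dx=O(1/x)\qquad\text{at }\infty_0 .
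\]
Let $l<n_k$. Subtract from $x^l\phi_k$ a polynomial in $x$ of degree less than $l$, so that the difference $\chi$ vanishes at $\infty_0$. Then
\[
\int P_nx^l\,d\mu_k=-\operatorname*{res}_{\infty_0}P_n\chi\,dx=-\operatorname*{res}_{\infty_0}\chi\psi_n\Omega .
\]
The poles of $\chi$ are bounded by $D_0+lH+e_k\infty_k$. Our choice of $\Pi$ gives $lH+e_k\infty_k\le q_0+\dots+q_{n-1}=B_0-B_n$. So $\chi\psi_n\Omega$ has no pole other than $\infty_0$, and the residue vanishes.

\subsection{A count of harmonic measure}

For $\zeta\in\RS^+$ let $\omega_\zeta$ be the harmonic measure of $\RS^+$ at $\zeta$. Put $\omega_\zeta=-\omega_{\bar\zeta}$ for $\zeta\in\RS^-$, and let $\omega_\zeta$ be the unit point mass at $\zeta$ if $\zeta$ is real. Extend this notation additively to divisors.

We need a classical form of Abel's theorem. If a meromorphic function $\varphi$ has divisor $Z$, then
\begin{equation}\label{eq:abel}
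d\arg\varphi=\pi\,\omega_Z\quad\text{on }\partial\RS^+\setminus\operatorname{supp}Z,\qquad\qquad\omega_Z(O_i)\in2\mathbb Z\quad\text{for all }i .
\end{equation}
To see this, note that $\varphi(\zeta)/\overline{\varphi(\bar\zeta)}$ is meromorphic, and on the ovals it is unimodular with argument $2\arg\varphi$. The logarithm of its modulus is thus a combination of Green functions of $\RS^+$, and taking normal derivatives gives the first formula. The second follows by going once around $O_i$, since a real zero or pole of order $n$ changes $\arg\varphi$ by $n\pi$ modulo $2\pi$.

Fix $k\in\{1,\dots,p\}$ and put $X_k(x)=x^{(0)}+\dots+x^{(k-1)}$, with $X_0=0$. Choose a nondegenerate closed arc $J\subsetneq O_0$ that contains $\infty_{k-1}$ and $\infty_k$, and whose interior avoids the closures of $S_0,\dots,S_{k-2}$. For $k=1$ the last condition is empty. For $k\ge2$ the interval $I_{k-1}$ is a cross-cut of the disc in the proof of Lemma~\ref{lem:ovals}, and we take the boundary arc on the side of $S_{k-1}$.

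\begin{lemma}\label{lem:count}
Let $(-1)^{k-1}\Im x>0$, and let $\varphi$ have divisor $X_k(x)+E-D_k$ with $E$ effective. Then $E$ has no point on $O_0$. Along $J$, the argument of $\varphi$ modulo $\pi$ has a strictly positive derivative and increases by less than $\pi$ in total.
\end{lemma}

\begin{proof}
Write $X=X_k(x)$. Let $A$ be one of $O_1,\dots,O_g$, or a subarc of $J$. Then $\omega_X(A)$ is a bounded harmonic function of $x$ in the half-plane. We find its limit as $x\to t\in\R$, ignoring finitely many $t$.

If $t\in I_j$ with $j<k$, the points $x^{(j-1)}$ and $x^{(j)}$ lie in opposite halves $\RS^\pm$. They tend to conjugate points, or to points of the same oval over a gap. In both cases their contributions cancel. Any other point $x^{(j)}$ with $j\le k-2$ tends to $O_0\setminus J$ and contributes nothing. With $I_0=\emptyset$, Poisson's formula gives
\[
\omega_X(A)=\frac1\pi\int_{\R\setminus I_{k-1}}\omega_{t^{(k-1)}}(A)\,\frac{|\Im x|\,dt}{|x-t|^2},
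\]
where $t^{(k-1)}$ is the boundary point of $S_{k-1}$ over $t$. Each $\omega_{t^{(k-1)}}$ is a probability measure. For $t$ in a band of $\Gamma_k$ it has a positive density on all the ovals. Hence $\omega_X$ has a strictly positive density on $J$, and
\begin{equation}\label{eq:h}
h_i:=\omega_X(O_i)\ge0\quad(1\le i\le g),\qquad\omega_X(J)+h<1,\quad\text{where }h:=h_1+\dots+h_g .
\end{equation}

The divisor $E$ has degree $g$. So $\omega_E$ has total variation at most $g$, and its total mass is congruent to $g$ modulo $2$. By \eqref{eq:abel},
\[
\omega_E(O_i)\equiv1-h_i\quad(1\le i\le g),\qquad\text{and hence}\qquad\omega_E(O_0)\equiv h\pmod 2 .
\]
It follows that $|\omega_E(O_i)|\ge1-h_i$ and $|\omega_E(O_0)|\ge h$. These lower bounds add up to $g$, so equality holds throughout. In particular, the restriction of $\omega_E$ to $O_0$ is a positive measure of mass $h<1$. Thus $E$ has no point on $O_0$. The last assertion follows from $d\arg\varphi=\pi(\omega_X+\omega_E)$ and \eqref{eq:h}.
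\end{proof}

\subsection{The matrix $\M$}

We claim that
\begin{equation}\label{eq:interp}
L(D_{k-1}-X_k(x))=0\qquad\text{for all $x\in\C$ outside the interior of }I_k .
\end{equation}
For non-real $x$ this follows from Lemma~\ref{lem:count} and conjugation, because a nonzero element would have $\infty_k\in E$. For real $x$ outside the interior of $I_k$, the divisor $X_k(x)$, defined by continuity, is real and even. So \eqref{eq:RR} applies.

By \eqref{eq:interp}, the matrix $\Phi(x)=(\phi_i(x^{(j)}))_{j,i=0}^p$ has nonzero leading principal minors of orders $1,\dots,p$ for $x\notin\R$. Let $\M(x)$ be the upper triangular matrix with unit diagonal whose top $k$ rows have the same span as those of $\Phi(x)$, for each $k\le p$. Property (N1) is clear.

The reduced echelon form of these $k$ rows has as entries the unique coefficients $c_{r,i}(x)$ for which
\begin{equation}\label{eq:c}
\phi_i-\sum_{r<k}c_{r,i}(x)\phi_r\in L(D_p-X_k(x)).
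\end{equation}
They are algebraic, and they are meromorphic in $\C\setminus\Gamma_k$ because they are symmetric in the points of $X_k(x)$. Suppose they were unbounded near a point outside the interior of $I_k$. Dividing \eqref{eq:c} by the largest coefficient and passing to the limit would contradict \eqref{eq:interp}. This proves (N2) and the boundedness near the endpoints of $I_k$.

For (N3), apply Lemma~\ref{lem:count} to the function \eqref{eq:c} with $i=k$, namely
\[
\varphi=\phi_k-m_k(x)\phi_{k-1}-\sum_{r<k-1}c_{r,k}(x)\phi_r .
\]
Suppose first that $\infty_{k-1}\ne\infty_k$. The leading term of $\varphi$ comes from $\phi_k$ at $\infty_k$, and from $\phi_{k-1}$ at $\infty_{k-1}$; for the latter we use that $\infty_{k-1}\notin E$. So modulo $\pi$, $\arg\varphi$ equals $0$ at the first point and $\arg m_k(x)$ at the second. By the lemma, $m_k(x)\notin\R$. If $\infty_{k-1}=\infty_k$, then in a real local coordinate $s$ at this point
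\[
s^{e_k}\varphi=\alpha+(\beta-\gamma m_k(x))s+O(s^2),\qquad\alpha,\beta,\gamma\in\R,\quad\alpha\gamma\ne0 .
\]
The argument has nonzero derivative at $s=0$, so again $m_k(x)\notin\R$.

Now let $x$ tend to an interior point $t$ of $\Gamma_k$. After normalization, $\varphi$ tends to a nonzero element of $L(D_k-X_{k-1}(t)-\zeta)$, where $\zeta=t^{(k-1)}$ is not real. Since $t\notin I_{k-1}$, the divisor $X_{k-1}(t)$ is real and even. An element of $L(D_k-X_{k-1}(t))$ is determined by its coefficients of $\phi_{k-1}$ and $\phi_k$; this is trivial for $k=1$ and follows from \eqref{eq:interp} otherwise. If the boundary value of $m_k$ were real or infinite, the limit function would thus be real up to a factor. It would then lie in $L(D_k-X_{k-1}(t)-\zeta-\bar\zeta)$, which is zero by \eqref{eq:RR}. So the boundary value is finite and non-real. In particular $m_k$ is not rational.

Finally, if all $\Gamma_k$ are bounded, the $\infty_j$ are distinct. After division of each row by its diagonal entry, $\Phi(x)$ tends to $\mathrm{Id}$ as $x\to\infty$, and hence so does $\M(x)$. This proves Proposition~\ref{prop:nik}.\qed

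\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $u_0,\dots,u_p$ for the rows of $\M$.

\begin{lemma}\label{lem:wide}
Let the $\Delta_k$ be compact, with consecutive ones disjoint. The ordinary Nikishin systems on these intervals are exactly the systems in the wide sense that admit a matrix with $\M(\infty)=\mathrm{Id}$.
\end{lemma}

\begin{proof}
Given an ordinary system, put $\M_{k-1,i}=\hat s_{k,i}$. Properties (N1) and (N3) are clear. A linear relation among $s_{k,k},\dots,s_{k,p}$ gives one among $1,\hat s_{k+1,k+1},\dots,\hat s_{k+1,p}$, so the measures are independent by downward induction. The row $u_{j-1}$ is holomorphic off $\Delta_j$, and $u_{j-1}-m_ju_j$ is holomorphic near $\Delta_j$. Near a point $t\notin\Delta_k$, perform this row operation for each $j<k$ with $t\in\Delta_j$. This gives (N2).

Conversely, (N2), (N3) and $m_k(\infty)=0$ show that $m_k=\hat\sigma_k$, with $\sigma_k$ of constant sign and infinite support in $\Delta_k$. For $i>k$, the entry $\M_{k-1,i}$ is a minor of the top $k$ rows, and $m_k\M_{k,i}-\M_{k-1,i}$ is a minor of the top $k+1$ rows. If $\M_{k,i}=\hat s_{k+1,i}$, it follows that $\M_{k-1,i}-\hat s_{k,i}$ is entire and vanishes at infinity. Downward induction finishes the proof.
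\end{proof}

\begin{proposition}\label{prop:definite}
If $T$ generates a Nikishin system in the wide sense on $\Delta_1,\dots,\Delta_p$, then $\Gamma_k\subset\Delta_k$ for all $k$, and $T$ is definite.
\end{proposition}

\begin{proof}
Put $P^{(i)}_n(x)=\int\frac{P_n(x)-P_n(t)}{x-t}\,d\mu_i(t)$. For $n\ge0$ we have $((T-x)P^{(i)})_n=\int P_n\,d\mu_i$, which vanishes for $n\ge p$. The $p\times p$ matrix of these integrals with $n<p$ is invertible, since the $\mu_i$ are independent. So for every $x$ the sequences $P,P^{(1)},\dots,P^{(p)}$, restricted to $n\ge0$, extend to a basis of the solutions of $Ty=xy$. In this basis the monodromy is a real polynomial matrix.

The remainders $P_n\hat\mu_i-P_n^{(i)}=\int P_n(t)(x-t)^{-1}d\mu_i(t)$ are $O(C^n)$, with $C$ independent of $x$ for large $x$. Since $\lambda_0\sim x^N$, they span the invariant hyperplane belonging to $\lambda_1,\dots,\lambda_p$. Thus $u_0$ is a left eigenvector of the monodromy for $\lambda_0$ when $x$ is large.

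We show by induction that $U_k=\operatorname{span}(u_0,\dots,u_{k-1})$ is invariant for all $x\notin\R$. For $k=1$ this follows by analytic continuation. If $U_k$ is invariant, it depends algebraically on $x$, and so does $m_k$. Not being rational, $m_k$ has non-real boundary values on some interval, which we may take inside $\Delta_k\setminus\Delta_{k+1}$. There $U_k(t+i0)$ and $U_k(t-i0)$ are different subspaces of $U_{k+1}(t)$, so they span it. Hence $U_{k+1}$ is invariant on this interval, and then everywhere.

Let $\tilde\lambda_j$ be the eigenvalue on $U_{j+1}/U_j$. The set where $U_k(t+i0)\ne U_k(t-i0)$ is, up to finitely many points, a finite union $E_k\subset\Delta_k$ of nondegenerate intervals. Across $E_k$ the spaces $U_{k\pm1}$ are holomorphic, so $\tilde\lambda_{k-1}$ and $\tilde\lambda_k$ are interchanged. Lemma~\ref{lem:order} gives $\tilde\lambda_j=\lambda_j$ and $\Gamma_k\subset\Delta_k$. In particular the spectrum is separated.

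By (N2), over the interior of $\Delta_k$ the spaces $U_{k\pm1}$ are real analytic graphs over the first $k\pm1$ coordinates. Represent each class in $U_{k+1}/U_{k-1}$ by the vector whose first $k-1$ coordinates vanish. The next two coordinates then trivialize this plane, and $U_k/U_{k-1}$ is spanned by $(1,m_k)$. The plane $G_k$ is dual to $U_{k+1}/U_{k-1}$. In the dual coordinates the eigenvector for $\lambda_k$ is $(-m_k,1)$. By (N3), $\Im m_k(t+i0)$ does not change sign. So all bands of $\Gamma_k$ have the same sign.
\end{proof}

\begin{proposition}\label{prop:adm}
A definite matrix is admissible.
\end{proposition}

\begin{proof}
Choose a real analytic basis $\mathbf e_1,\mathbf e_2$ of $G_k$, and let $(c(x),d(x))$ be the second row of the monodromy in this basis. On sheets $k-1$ and $k$ near the interior of $I_k$, the eigenvector is $\xi\mathbf e_1+\mathbf e_2$ with $\xi=(\lambda-d)/c$. Definiteness says that $\Im\xi=\Im\lambda_k(t+i0)/c(t)$ has one sign on the bands. We may rotate the basis so that $\xi$ is finite at finitely many given points.

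At an active node $\xi$ is real. The analytic function $\Im\xi$ then has a zero without a change of sign, so the zero is multiple. The same is true of $\Im\lambda_k=c\Im\xi$, contrary to \eqref{eq:hopf}. Hence $\delta=0$.

Now consider a gap of $\Gamma_k$ and the oval $O$ over it, and take $\xi$ finite at the two branch points on $O$. By \eqref{eq:hopf}, $\Im\lambda_k$ has opposite signs on the two adjacent bands. So $c$ has an odd number of zeros in the closed gap. If a prime denotes the interchange of the two sheets, then
\[
\xi-\xi'=(\lambda-\lambda')/c .
\]
At the branch points the left side vanishes, while $\lambda-\lambda'$ has a simple zero by the immersion property in the proof of Lemma~\ref{lem:nodes}. So $c\ne0$ there. Inside the gap the two eigenvectors are independent, so at most one of $\xi,\xi'$ has a pole at a given point. Its order is that of the zero of $c$. Thus $\xi$ has an odd number of poles on $O$. Near $O$, the sequence $\psi$ is the product of $\xi\mathbf e_1+\mathbf e_2$ and a real meromorphic function, whose divisor has even degree on $O$. Therefore $B_0$ has odd degree on $O$.
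\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:nik}, \ref{prop:definite} and \ref{prop:adm}, conditions (a) and (d) are both equivalent to admissibility. By Proposition~\ref{prop:bounded}, (b) implies (c) and (c) implies admissibility.

Assume (a). All matrices in $\Iso_N(T)$ have the same bands, and the planes $G_k$ and the eigenvectors on the bands depend continuously on the matrix. So the definite matrices form an open and closed subset of $\Iso_N(T)$. By Proposition~\ref{prop:tori} this subset is compact, and hence the component of $T$ is bounded. Since (a) does not involve the period, the same applies to every multiple of $N$. This proves (b).

If $T$ generates an ordinary system, the extra conditions on the $\Gamma_k$ follow from Lemma~\ref{lem:wide} and Proposition~\ref{prop:definite}. Conversely, under these conditions the $I_k$ are compact and consecutive ones are disjoint. By Lemma~\ref{lem:wide}, the system in Proposition~\ref{prop:nik} is then ordinary, with $\hat\sigma_k=m_k$. The description of $\sigma_k$ follows from the properties of $m_k$ by Stieltjes inversion.
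\end{proof}

\section{Proof of Theorem~\ref{thm:tori} and Corollary~\ref{cor:open}}\label{sec:tori}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
If $T\in\mathcal I$, then $\RS$ is the glued surface and $\lambda$ has the stated divisor. Together with $\lambda\sim x^N$ at $\infty_0$, this determines $\lambda$ and hence $f$. So $\mathcal I=\Iso_N(T)$.

Conversely, suppose that a function $\lambda$ on the glued surface has this divisor, and normalize it in the same way. Then $\lambda$ is real. As in Lemma~\ref{lem:ovals}, the surface has genus $g$ and $g+1$ ovals, with all $\infty_j$ on one oval. The construction in Proposition~\ref{prop:tori} uses nothing more. It gives $T\in\mathcal T_N$ whose roots are the branches of $\lambda$, and $T\in\mathcal I$ by Lemma~\ref{lem:order}.

The points of $H$ are distinct, so Proposition~\ref{prop:tori} gives $p!$ tori. We saw that their union is open and closed, so each is a component. The remaining statements follow from Theorem~\ref{thm:main}.
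\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Let $T$ generate an ordinary system and let $T'\in\mathcal T_N$ be close to $T$. The quotient $|\lambda_k/\lambda_{k-1}|$ is continuous on $\mathcal T_N\times\overline\C$. So $\Gamma_k(T')$ lies in a thin open rectangle $V_k$ around $I_k$. On $V_k$ the monodromy on $G_k$ is a holomorphic $2\times2$ matrix, real on $\R$, that depends continuously on $T'$. Let $c$ be its lower left entry and $\tau=\operatorname{tr}/\sqrt{\det}$. Then $\Gamma_k(T')=\tau^{-1}([-2,2])$.

Let $\Gamma_k(T)$ have $n$ bands. For $T$, the function $\tau$ maps each band diffeomorphically onto $(-2,2)$, by \eqref{eq:hopf}. By Rouch\'e's theorem, for $T'$ it takes each value in $(-2,2)$ exactly $n$ times in $V_k$.

For $T$, definiteness and \eqref{eq:hopf} show that $c$ has opposite signs on consecutive bands. So for $T'$ it has a real zero close to each node or closed gap. At such a zero the eigenvalues are real, and $|\tau|\ge2$. Adding a point just beyond each end of $I_k$, we get $n+1$ real points at which alternately $\tau\ge2$ and $\tau\le-2$. Hence all $n$ preimages of each value are real, and $\Gamma_k(T')\subset\R$. Each band of $T'$ contains a zero of $\tau$ close to one for $T$, and the sign there is unchanged. So $T'$ is definite, and Theorem~\ref{thm:main} applies.
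\end{proof}

\section{Proof of Theorem~\ref{thm:intervals} and Corollary~\ref{cor:rel}}\label{sec:intervals}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Here $g=0$. Let $F_k$ have divisor $\infty_k-\infty_0$, with $F_k\sim x$ at $\infty_0$. The admissible matrix with $q_{r-1}=\infty_{\pi_r}$ has $\psi_n=F_{\pi_n}\psi_{n-1}$, where the index of $\pi$ is taken modulo $p$. On the other hand, take a Nikishin system with $\sigma_k'\ne0$ a.e.\ on $\Delta_k$. The theorem of \cite{ALR} states that the quotient of its $n$th and $(n-1)$st polynomials tends to $F_{\pi_n}(x^{(0)})$ along each residue class of $n$; see \cite[Sections 4 and 9]{DLL}. So the same sequence $\psi$ solves $T^\Pi\psi=x\psi$. The admissible matrices are therefore the $T^\Pi$, and the first assertion follows from Theorem~\ref{thm:tori}. In Section~\ref{sec:nik} we may take $\phi_k=1/F_k$, which gives the measures of \cite{DLL}.

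Next we count the nodes. The product $\lambda_k\cdots\lambda_p$ is holomorphic and nonzero in $\C\setminus\Delta_k$, and has a zero of order $N(p+1-k)/p$ at infinity. The product $\lambda_{k+1}\cdots\lambda_p$ is real and nonzero on $\Delta_k$. So $\arg\lambda_k(t+i0)$ increases by $\pi N(p+1-k)/p$ along $\Delta_k$. By \eqref{eq:hopf}, the number of nodes is
\[
\sum_{k=1}^p\Big(\frac{N(p+1-k)}p-1\Big)=d .
\]
Denote them by $\{\zeta_s,\bar\zeta_s\}$, $1\le s\le d$. No node is active for $T^\Pi$, so the real and imaginary parts of $\psi(\zeta_s)$ span a plane $Y_s$. Both $T^\Pi$ and the shift by $N$ act on $Y_s$ as scalars. Any choice of lines $\ell_s\subset Y_s$, $s\in\Sigma$, therefore gives a kernel $\K=\bigoplus\ell_s$.

Each of the $N$ determinants that test nondegeneracy is a multilinear form on $\prod_{s\in\Sigma}Y_s$. At the complex vectors $\psi(\zeta_s)$ it is a nonzero multiple of a Vandermonde determinant, because $\psi_{n+j}/\psi_n$ is a polynomial of degree $j$ in the global coordinate $F_1$. So $\K$ is nondegenerate on a dense open subset of the torus $\prod_{s\in\Sigma}\mathbb P(Y_s)$. Let $\mathcal I_{\Pi,\Sigma}\subset\mathcal I$ consist of the corresponding transforms $T^\Pi_\K$.

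We show that every $T'\in\mathcal I$ arises in this way, and mark its data with primes. Let $\Sigma$ be its set of active nodes and $\delta=|\Sigma|$. By Lemma~\ref{lem:nodes} and \eqref{eq:B}, the divisors $B_n'-B_{n+1}'$ are single points, and they define a permutation $\Pi$. Let $\gamma$ have divisor $B_0'-\delta\infty_0$, with $\gamma\sim x^\delta$. Then $\gamma\psi_n'$ lies in the space $W_n$ of $T^\Pi$ and is $\sim x^{n+\delta}$. Thus $\gamma\psi'=K\psi$ for a real periodic operator
\[
(Ky)_n=y_{n+\delta}+\sum_{0\le i<\delta}\kappa_{n,i}y_{n+i},
\]
and $T'K=KT^\Pi$. For $s\in\Sigma$ the sequences $K\psi(\zeta_s)$ and $K\psi(\bar\zeta_s)$ are dependent, so $K$ annihilates a line $\ell_s\subset Y_s$. By \eqref{eq:nondeg}, $\K=\bigoplus\ell_s$ is nondegenerate, and $T'=T^\Pi_\K$.

Finally we prove uniqueness. Suppose that $T'=T^\Pi_\K$ with $\K=\bigoplus_{s\in\Sigma}\ell_s$. The functions $(K\psi)_n$, $n\ge a$, span the subspace of $W_a=\psi_a\,\C[F_1]$ defined by conditions
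\[
\alpha_s\phi(\zeta_s)+\bar\alpha_s\phi(\bar\zeta_s)=0,\qquad s\in\Sigma,
\]
where $\alpha_s\ne0$. By polynomial interpolation, this subspace has the same divisor $B_a$ as $W_a$. So the preceding construction, applied to $T'$, returns the permutation $\Pi$, the function $\gamma=(K\psi)_0$ and the operator $K$. Hence $T'$ determines $\Pi$, $\Sigma$ and the lines $\ell_s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
The conditions are necessary by Theorem~\ref{thm:intervals} and \eqref{eq:beta}. For the converse, a comparison of entries shows that \eqref{eq:rel} says exactly that $T$ commutes with the operator $y_n\mapsto y_{n+1}+b_{n,n}y_n$. So the sequence given by $\psi_0=1$ and $\psi_{n+1}=(w-b_{n,n})\psi_n$ is an eigenvector of $T$, with an eigenvalue that is rational in $w$. Thus $\RS$ is the $w$-sphere, the poles of $x$ lie on its only oval, and $W_0=\C[w]$.

If the $\Gamma_k$ are real, Lemma~\ref{lem:ovals} shows that the spectrum is separated and has no gaps. Since $\delta_0=0$, the matrix $T$ is admissible. By \eqref{eq:beta}, the strict inequalities mean that the points $q_{r-1}$ are distinct and equal to $\infty_r$. So the $\Gamma_k$ are compact intervals, and $T$ is their matrix $T^{\mathrm{id}}$.
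\end{proof}

\end{document}
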